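\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\IF{{\mathbb F}}
\def\bA{{\bf A}}
\def\bD{{\bf D}}
\def\bM{{\bf M}}
\def\bN{{\bf N}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\diag{{\rm diag}\,}
\def\conv{{\rm conv}\,}
\def\tr{{\rm tr}\,}

\begin{document}

\title[Half spaces and joint higher rank numerical ranges]
{Half spaces, joint higher rank numerical ranges, totally isotropic
subspaces, and scalar compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}


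\begin{abstract}
The half plane description of the higher rank numerical range, due to
Li and Sze, is extended from two to $m$ Hermitian matrices. It is shown
that if every nontrivial real combination of the matrices has at least
$(m-1)k$ positive eigenvalues, then they have a common totally isotropic
subspace of dimension $k$. Hence the joint rank-$k$ numerical range lies
between two explicit intersections of half spaces. The result is best
possible for $m=2$ and $m=3$, and has the right order of magnitude for
all $m$. In addition, it is proved that any $m$ real symmetric matrices
of size $(m+1)(k-1)+1$ have simultaneous scalar compressions of rank $k$.
This size is optimal, and the result confirms the real symmetric case of
a conjecture of Weaver. For Hermitian matrices, any size greater than
$(m+1)k-\sqrt{m+1}$ is shown to suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_n$ be the real space of $n\times n$ Hermitian matrices, and let
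$\cV_{n,k}$ be the set of complex $n\times k$ matrices $X$ with $X^*X=I_k$.
The {\it joint rank-$k$ numerical range} of $\bA=(A_1,\dots,A_m)\in H_n^m$
is the compact set
$$\Lambda_k(\bA)=\{\mu\in\IR^m: \hbox{ some } X\in\cV_{n,k}
\hbox{ satisfies } X^*A_jX=\mu_jI_k \hbox{ for all } j\}.$$
Its points correspond to quantum error correcting codes; see \cite{KLV,LP}.
For $m=2$ it is the rank-$k$ numerical range of $A_1+iA_2$ introduced in
\cite{CKZ}. In that case Woerdeman \cite{Wo} proved that it is convex, and
Li and Sze \cite{LS} identified it. Write $u\cdot\bA=\sum_j u_jA_j$, let
$\lambda_k(H)$ be the $k$th largest eigenvalue of $H\in H_n$, and put
$$\Omega_k(\bA)=\bigcap_{u\in\IR^m,\ |u|=1}
\{\mu\in\IR^m: u\cdot\mu\le\lambda_k(u\cdot\bA)\}.$$
The main theorem of \cite{LS} says that $\Lambda_k(\bA)=\Omega_k(\bA)$ if $m=2$.

For $m\ge3$ this equality fails, since $\Lambda_k(\bA)$ need not be convex.
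Li and Poon \cite{LP} noted that $\Lambda_k(\bA)\subseteq\Omega_k(\bA)$
always holds, and proved that
$\conv\Lambda_{(m+2)k}(\bA)\subseteq\Lambda_k(\bA)$.
We will show that the difficult inclusion of \cite{LS} survives for every
$m\ge2$ in the form
$${\rm int}\,\Omega_{(m-1)k}(\bA)\subseteq\Lambda_k(\bA).$$
Boundary points are also treated. In particular, for three matrices
$$\Omega_{2k}(\bA)\subseteq\Lambda_k(\bA)\subseteq\Omega_k(\bA),$$
and neither index can be improved. The canonical forms used in \cite{LS}
are not available for three or more matrices. Our proof studies the second
variation of a constrained minimum, and uses the eigenvectors of a pencil
of Lagrange multipliers.

One consequence of \cite{LS}, obtained in \cite{LPS}, is that
$\Lambda_k(\bA)\ne\emptyset$ if $m=2$ and $n\ge3k-2$. Weaver's conjecture
\cite{We} on the lower quantum Tur\'an number is equivalent to the
assertion that, for every $m$,
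\begin{equation}\label{weaver}
\Lambda_k(\bA)\ne\emptyset\quad\hbox{ whenever }\quad n\ge(m+1)(k-1)+1.
\end{equation}
For commuting matrices this follows from Tverberg's theorem \cite{Tv}.
The general bounds in \cite{KLV,LP,We} have order $m^2k$. Recently,
Liu \cite{Liu} proved (\ref{weaver}) for $k=2$, and Zhang \cite{Z}, as
reported in \cite{Liu}, showed that $n\ge(m+1)k-1$ suffices for all
$k\ge2$. We prove (\ref{weaver}) for all $k$ and $m$ when the matrices are
real symmetric. For arbitrary Hermitian matrices we show that
$n>(m+1)k-\sqrt{m+1}$ suffices, which improves Zhang's bound for $m\ge4$.

Besides the interlacing inequalities and the Lagrange multiplier rule, we
need the following facts.

\begin{itemize}
\item[I.] \it The theorem of Li and Sze \rm \cite[Theorem 2.2]{LS}:
$\Lambda_k(\bA)=\Omega_k(\bA)$ for every $\bA\in H_n^2$.
\item[II.] \it Sard's theorem and transversality \rm \cite{GP}:
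Almost every point in the target of a smooth map is a regular value.
If $F(s,x)$ is a submersion and $Z$ is a submanifold of its target, then
$F(s,\cdot)$ is transversal to $Z$ for almost every $s$.
\item[III.] \it Anticommuting matrices: \rm Let
$$\sigma_1=\begin{pmatrix}0&1\cr1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\cr i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\cr0&-1\end{pmatrix}.$$
The real symmetric matrices
$\gamma_p=\sigma_3^{\otimes(p-1)}\otimes\sigma_1\otimes I_2^{\otimes(k-p)}$,
$1\le p\le k$, satisfy $\gamma_p\gamma_q+\gamma_q\gamma_p=2\delta_{pq}I$.
\end{itemize}

\section{Joint higher rank numerical range}

We write $X^*\bA X=(X^*A_1X,\dots,X^*A_mX)$, and $X^\perp$ for the
orthogonal complement of the range of $X$. The dot product is extended
bilinearly to $\IC^m$, and $\Omega_q(\bA)=\emptyset$ if $q>n$.

Replacing $A_j$ by $A_j-\mu_jI_n$ translates both $\Lambda_k(\bA)$ and
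$\Omega_q(\bA)$, so it is enough to consider the point $0$. We have
$0\in\Omega_q(\bA)$ exactly when each $u\cdot\bA$ has at least $q$
nonnegative eigenvalues. Also, $0$ is an interior point of $\Omega_q(\bA)$
exactly when each $u\cdot\bA$ with $u\ne0$ has at least $q$ positive
eigenvalues. Since $u$ may be replaced by $-u$, it then has at least $q$
negative eigenvalues as well.

We can now state the main result.

\begin{theorem}\label{main}
Let $\bA\in H_n^m$ with $m\ge2$, and let
$\hat k=(m-1)k+\lfloor m/2\rfloor-1$.
\begin{itemize}
\item[{\rm(a)}] $\Omega_{\hat k}(\bA)\subseteq\Lambda_k(\bA)\subseteq\Omega_k(\bA)$.
\item[{\rm(b)}] If $\Omega_{(m-1)k}(\bA)$ has an interior point, then
$\Omega_{(m-1)k}(\bA)\subseteq\Lambda_k(\bA)$.
\end{itemize}
\end{theorem}

For $m=2$ we have $\hat k=k$, and (a) is the theorem of Li and Sze.
For $m=3$ we have $\hat k=2k$. As $\Omega_{2k}(\bA)$ is convex and contains
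$\Lambda_{2k}(\bA)$, we get the following, to be compared with the
inclusion $\conv\Lambda_{5k}(\bA)\subseteq\Lambda_k(\bA)$ of \cite{LP}.

\begin{corollary}\label{three}
If $\bA\in H_n^3$, then
$$\conv\Lambda_{2k}(\bA)\subseteq\Omega_{2k}(\bA)\subseteq\Lambda_k(\bA)
\subseteq\Omega_k(\bA).$$
\end{corollary}

The inclusion $\Lambda_k(\bA)\subseteq\Omega_k(\bA)$ follows from
interlacing, and the case $m=2$ is (I). The rest of the proof is given in
six lemmas. The first three prove (b), and the last three deduce (a).
We begin with a variant of Pontryagin's theorem on nonnegative invariant
subspaces in an indefinite inner product; see \cite{GLR}.

\begin{lemma}\label{pencil}
Let $P,Q\in H_r$. Suppose that $P$ is invertible, $Pe_1=\beta e_1$ with
$\beta>0$, and $P^{-1}Q$ has $r$ distinct eigenvalues. Then there are
$z\in\IC$ and $v,w\in\IC^r$ such that
$$Qw=zPw,\quad Qv=\bar zPv,\quad v^*Pv\ge0,\quad w^*Pw\ge0,\quad
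v^*e_1\ne0,\quad w^*e_1\ne0.$$
\end{lemma}

\it Proof. \rm Write $e_1=f_1+\cdots+f_r$ with $Qf_p=z_pPf_p$, where
$z_1,\dots,z_r$ are the eigenvalues. Computing $f_p^*Qf_q$ in two ways
shows that $f_p^*Pf_q=0$ unless $z_q=\bar z_p$. Since
$\beta=\sum_{p,q}f_p^*Pf_q$, some term $f_p^*Pf_q$ has positive real part.
Put $v=f_p$, $w=f_q$ and $z=z_q=\bar z_p$. Then
$\beta v^*e_1=v^*Pe_1=v^*Pw\ne0$, and likewise $w^*e_1\ne0$. If $z$ is
real, then $v=w$ and $v^*Pv>0$. Otherwise $v^*Pv=w^*Pw=0$.
\qed

\medskip
The next definition describes compressions that vanish except in one entry.

\begin{definition}
Let $E=e_1e_1^*\in H_k$. For $\bA\in H_n^m$ and $X\in\cV_{n,k}$, let
$b(X)\in\IR^m$ be the vector of the $(1,1)$ entries of the matrices
$X^*A_jX$, and put
$$\cM(\bA)=\{X\in\cV_{n,k}: X^*A_jX=b_j(X)E\ \hbox{ for } j=1,\dots,m\}.$$
\end{definition}

The set $\cM(\bA)$ is compact. We will minimize $|b(X)|^2$ on it and show
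that the minimum is zero.

\begin{lemma}\label{generic}
Let $m\ge2$ and $n\ge(m+1)k$. For almost every $\bA\in H_n^m$ the following
holds. Suppose that $\cM(\bA)\ne\emptyset$ and that the minimum $\beta$ of
$|b(X)|^2$ on $\cM(\bA)$ is positive. Then there are an integer
$1\le r\le k$, a minimizer $X=[X_1\ X_0]$ in which $X_1$ has $r$ columns,
and $\bM\in H_r^m$ with the properties below, where
$$b=b(X),\qquad C_j=(I_n-XX^*)A_jX_1,\qquad D_j=(I_n-XX^*)A_jX_0.$$
\begin{itemize}
\item[{\rm(i)}] $\bigcap_j\ker M_j=\{0\}$, \ $e_1^*M_je_1=b_j$, \
$(b\cdot\bM)e_1=|b|^2e_1$, \ and \ $\sum_jC_jM_j=0$.
\item[{\rm(ii)}] The matrix $[C_1\ D_1\ \cdots\ C_m\ D_m]$ has rank $mk-r$.
\item[{\rm(iii)}] The matrix $b\cdot\bM$ is invertible, and
$(b\cdot\bM)^{-1}(a\cdot\bM)$ has $r$ distinct eigenvalues for some nonzero
$a\in\IR^m$ orthogonal to $b$.
\item[{\rm(iv)}] Define a Hermitian form on $n\times r$ matrices by
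$$L(Z)=\sum_j\tr(M_jZ^*A_jZ)-|b|^2\|Ze_1\|^2.$$
If $W=[W_1\ W_0]$ satisfies $X^*W=0$ and every $X^*A_jW$ is
skew-Hermitian, then $L(W_1)\ge0$.
\end{itemize}
\end{lemma}

\it Proof. \rm
{\bf Step 1.} The map sending $(\bA,X)$ to the class of $X^*\bA X$ in
$(H_k/\IR E)^m$ is a submersion, because it is linear and surjective in
$\bA$. By (II), for almost every $\bA$, the point $0$ is a regular value of
this map as a function of $X\in\cV_{n,k}$. For such $\bA$, the set
$\cM(\bA)$ is a manifold whose tangent spaces are given by the linearized
equations, and the Lagrange multiplier rule applies.

Let $X$ be a minimizer and $b=b(X)$. The rule gives $\bN\in H_k^m$ with
$e_1^*N_je_1=b_j$ such that $X$ is a critical point of
$\sum_j\tr(N_jX^*A_jX)$ on $\cV_{n,k}$. That is,
$$\sum_jA_jXN_j=XS\qquad\hbox{ for some } S\in H_k.$$
Multiplying by $X^*$ gives $S=E(b\cdot\bN)$. As $S$ is Hermitian, it follows
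that $(b\cdot\bN)e_1=\beta e_1$. So $e_1$ is orthogonal to the common kernel
of the $N_j$. After replacing $X$ by $XU$ for a unitary $U$ fixing $e_1$, we
may assume that $N_j=M_j\oplus0_{k-r}$, where the $M_j$ have trivial common
kernel. Thus (i) holds.

\medskip
{\bf Step 2.} Let $(\bA,X,\bM)$ be any triple with $X\in\cM(\bA)$ and
$b=b(X)\ne0$ that satisfies (i). Since $A_jX_1=C_j+b_jX_1e_1e_1^*$, we have
$$\sum_jA_jX_1M_j=|b|^2X_1e_1e_1^*.$$
This says that $X_1$ lies in the radical of $L$. Hence, if
$\tilde X\in\cM(\bA)$ and $\tilde b=b(\tilde X)$, then
$L(\tilde X_1-X_1)=L(\tilde X_1)=b\cdot\tilde b-|b|^2$. Therefore
\begin{equation}\label{identity}
|\tilde b|^2-|b|^2=2L(\tilde X_1-X_1)+|\tilde b-b|^2.
\end{equation}

Suppose that $X$ is a minimizer and $W$ is as in (iv). Then $W$ is tangent
to $\cM(\bA)$, so there is a curve $X(t)=X+tW+O(t^2)$ in $\cM(\bA)$.
Along it $b(X(t))=b+O(t^2)$, and (\ref{identity}) gives
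$0\le2t^2L(W_1)+O(t^3)$. Thus (iv) holds for every minimizer and every
$\bM$ satisfying (i).

\medskip
{\bf Step 3.} It remains to arrange (ii) and (iii). Fix $r$, and let
$\cT_r$ be the set of all triples considered in Step 2. We check that
$\cT_r$ is a smooth manifold.

For fixed $b\ne0$, the conditions $e_1^*M_je_1=b_j$ and
$(b\cdot\bM)e_1=|b|^2e_1$ define an affine space of tuples $\bM$, whose
dimension does not depend on $b$. So the tuples $\bM$ that occur in $\cT_r$
form an open subset $\cN_r$ of an affine bundle over $\IR^m\setminus\{0\}$.
Now fix $(X,\bM)\in\cV_{n,k}\times\cN_r$. Then $X^*\bA X$ is prescribed, the
compression of $\bA$ to $X^\perp$ is free, and the $mk$ columns of the $C_j$
and $D_j$ are vectors of $X^\perp$ subject only to the $r$ independent
linear relations $\sum_jC_jM_j=0$. Hence $\cT_r$ is an affine bundle over
$\cV_{n,k}\times\cN_r$.

Let $\cB_r$ be the closed subset of $\cT_r$ on which (ii) or (iii) fails.
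Since $n-k\ge mk$, condition (ii) fails only on a proper algebraic subset of
each fiber. For fixed $b$ and a fixed nonzero $a$ orthogonal to $b$, the
requirement in (iii) is the nonvanishing of a polynomial in $\bM$. This
polynomial does not vanish at $M_j=b_jI_r+a_j\diag(0,1,\dots,r-1)$. So
$\cB_r$ has measure zero in $\cT_r$.

Let $\pi:\cT_r\to H_n^m$ be the projection. By Sard's theorem, almost every
$\bA$ is a regular value of $\pi$. The regular points are covered by
countably many charts in which $\pi$ is a coordinate projection. So by
Fubini's theorem, for almost every $\bA$ and all $r$, the set
$\pi^{-1}(\bA)\setminus\cB_r$ is dense in the manifold $\pi^{-1}(\bA)$.
By (\ref{identity}), $|b|^2$ has zero derivative along every smooth curve in
$\pi^{-1}(\bA)$, so it is locally constant there. We may therefore replace
the triple found in Step 1 by a nearby triple in
$\pi^{-1}(\bA)\setminus\cB_r$ with the same value of $|b|^2$.
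\qed

\begin{lemma}\label{strict}
Let $m\ge3$ and $\bA\in H_n^m$. If $u\cdot\bA$ has at least $(m-1)k$
positive eigenvalues for every nonzero $u\in\IR^m$, then $0\in\Lambda_k(\bA)$.
\end{lemma}

\it Proof. \rm The hypothesis gives $n\ge2(m-1)k\ge(m+1)k$. The hypothesis is
an open condition on $\bA$ and the conclusion is a closed one. So we may
assume that Lemma \ref{generic} applies to $\bA$.

We use induction on $k$. If $k=1$, then $\cM(\bA)$ is the unit sphere.
If $k>1$, there is $X'\in\cV_{n,k-1}$ with $X'^*\bA X'=0$. Since
$n>(m+1)(k-1)$, some unit vector $x$ is orthogonal to the columns of
$X',A_1X',\dots,A_mX'$, and then $[x\ X']\in\cM(\bA)$. So
$\cM(\bA)\ne\emptyset$ in both cases. If $\beta=0$, we are done. Suppose that
$\beta>0$, and use the notation of Lemma \ref{generic}. We will contradict (iv).

Apply Lemma \ref{pencil} to $P=b\cdot\bM$ and $Q=a\cdot\bM$, and put
$c=a-zb$, a nonzero vector of $\IC^m$. Then
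$$(c\cdot\bM)w=0\qquad\hbox{ and }\qquad(\bar c\cdot\bM)v=0.$$
By (i), the space
$$\cR=\Big\{(f_1,\dots,f_m)\in(\IC^r)^m:\ \sum_jM_jf_j=0\Big\}$$
has dimension $(m-1)r$ and contains $(C_1^*y,\dots,C_m^*y)$ for every
$y\in\IC^n$. It also contains the nonzero element $(c_1w,\dots,c_mw)$.

\medskip\noindent
{\bf Claim.} \it There are $y\in X^\perp$ and $\alpha\in\IC$ such that
$L(yv^*)<0$ and
\begin{equation}\label{conditions}
C_j^*y=\alpha c_jw\quad(j=1,\dots,m),\qquad\qquad
\sum_jD_j^*y\,v^*M_j=0.
\end{equation}
\rm

Let $\cY$ be the space of all $y\in\IC^n$ that satisfy (\ref{conditions})
for some $\alpha$. It contains the range of $X$. The first condition asks
that an element of $\cR$ lie on a given line, so it amounts to $(m-1)r-1$
linear equations. The rows $v^*M_j$ are linearly dependent, so the second
condition amounts to at most $(m-1)(k-r)$ equations. Thus
\begin{equation}\label{codim}
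{\rm codim}\,\cY\le(m-1)k-1.
\end{equation}

Put $u=(v^*M_1v,\dots,v^*M_mv)\in\IR^m$. Then $u\cdot b=v^*Pv\ge0$. Also
$u\cdot\bar c=0$, and hence $u\cdot c=0$. If $y\in\cY$, the first condition
in (\ref{conditions}) gives $\sum_ju_jC_j^*y=0$. The second one, multiplied
on the right by $v$, gives $\sum_ju_jD_j^*y=0$. Consequently, for
$y\in\cY\cap X^\perp$ and $g\in\IC^k$,
$$(y+Xg)^*(u\cdot\bA)(y+Xg)=y^*(u\cdot\bA)y+(u\cdot b)|g_1|^2
\ge y^*(u\cdot\bA)y.$$
If $u\ne0$, then $u\cdot\bA$ has at least $(m-1)k$ negative eigenvalues.
By (\ref{codim}), the left side is negative for some such $y$ and $g$.
If $u=0$, take any nonzero $y\in\cY\cap X^\perp$; one exists by
(\ref{codim}). In either case $y\ne0$ and $y^*(u\cdot\bA)y\le0$. Hence
$$L(yv^*)=y^*(u\cdot\bA)y-\beta|v^*e_1|^2\|y\|^2<0,$$
which proves the claim.

\medskip
Interchanging $(v,c)$ with $(w,\bar c)$, we also get $y'\in X^\perp$ and
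$\alpha'\in\IC$ with
$$L(y'w^*)<0,\qquad C_j^*y'=\alpha'\bar c_jv,\qquad
\sum_jD_j^*y'w^*M_j=0.$$
If $\alpha=0$, let $W_1=yv^*$. If $\alpha\ne0$ and $\alpha'=0$, let
$W_1=y'w^*$. Otherwise, rescale $y$ and $y'$ so that $\alpha=\alpha'=1$, and
consider $Z_\zeta=\zeta yv^*-\bar\zeta y'w^*$ for $\zeta\in\IC$. Each matrix
$$C_j^*Z_\zeta=\zeta c_jwv^*-\overline{\zeta c_j}\,vw^*$$
is skew-Hermitian. By the parallelogram law,
$$L(Z_1)+L(Z_i)=2L(yv^*)+2L(y'w^*)<0,$$
and we let $W_1$ be one of $Z_1,Z_i$ on which $L$ is negative. (This use of
multiplication by $i$ is modeled on \cite{AF}.) In all cases
$$X^*W_1=0,\qquad L(W_1)<0,\qquad C_j^*W_1\hbox{ is skew-Hermitian},\qquad
\sum_jM_jW_1^*D_j=0.$$

By (ii), the map $y\mapsto\big((C_j^*y)_j,(D_j^*y)_j\big)$ sends $X^\perp$
onto $\cR\oplus(\IC^{k-r})^m$. The relation $\sum_jM_jW_1^*D_j=0$ says that
the columns of the stacked matrix $(W_1^*D_j)_j$ belong to $\cR$. So there
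is $W_0$ with
$$X^*W_0=0,\qquad C_j^*W_0=-W_1^*D_j,\qquad D_j^*W_0=0\qquad(j=1,\dots,m).$$
For $W=[W_1\ W_0]$, each matrix
$$X^*A_jW=\begin{pmatrix}C_j^*W_1&-W_1^*D_j\cr D_j^*W_1&0\end{pmatrix}$$
is skew-Hermitian, while $L(W_1)<0$. This contradicts (iv).
\qed

\medskip
A convex set with an interior point lies in the closure of its interior,
and $\Lambda_k(\bA)$ is closed. So Lemma \ref{strict} proves
Theorem \ref{main}(b). We turn to (a). The next lemma concerns a single
vector; index conditions of this type go back to Agrachev \cite{Ag}.

\begin{lemma}\label{one}
Let $\bA\in H_n^m$ and $2q\ge m\ge1$. If $0\in\Omega_q(\bA)$, then
$0\in\Lambda_1(\bA)$.
\end{lemma}

\it Proof. \rm Choose a unit vector $x$ minimizing $|b|$, where $b=x^*\bA x$,
and suppose that $b\ne0$. Then $(b\cdot\bA)x=|b|^2x$. The eigenvectors of
$b\cdot\bA$ with nonpositive eigenvalues span a space of real dimension at
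least $2q$, and it is orthogonal to $x$. This space contains a unit vector
$y$ satisfying the $m-1$ real linear conditions
${\rm Re}\,x^*(a\cdot\bA)y=0$, where $a\in\IR^m$ is orthogonal to $b$.
Since $x^*(b\cdot\bA)y=0$ as well, the unit vector
$x_t=(\cos t)x+(\sin t)y$ satisfies
$$x_t^*\bA x_t=b+(\sin^2t)(y^*\bA y-b).$$
But $b\cdot(y^*\bA y-b)\le-|b|^2<0$, so $|x_t^*\bA x_t|<|b|$ for small
$t\ne0$. This is a contradiction.
\qed

\begin{lemma}\label{reduce}
Let $0\in\Omega_q(\bA)$, and let $x$ be a unit vector with $x^*\bA x=0$.
Suppose that $1\le s<q$ and $\dim{\rm span}\{A_1x,\dots,A_mx\}\le s$. If
$\bA'$ is the compression of $\bA$ to $G=\{x,A_1x,\dots,A_mx\}^\perp$, then
$0\in\Omega_{q-s}(\bA')$.
\end{lemma}

\it Proof. \rm If all $A_jx$ vanish, then $G$ has codimension one and the
result follows from interlacing. Otherwise, by continuity, it suffices to
consider those $u$ for which $(u\cdot\bA)x\ne0$. Let $F$ be a
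$q$-dimensional subspace on which $u\cdot\bA$ is positive semidefinite. Put
$$G'=\{A_1x,\dots,A_mx\}^\perp=G\oplus\IC x.$$
The orthogonal projection of $G'$ onto $G$ preserves the forms $A_j$.
If $x\notin F$, this projection is injective on $F\cap G'$, which has
dimension at least $q-s$. If $x\in F$, then $F$ is orthogonal to
$(u\cdot\bA)x$, because $x$ is a null vector of a semidefinite form on $F$.
Then $\dim(F\cap G')\ge q-s+1$. In both cases the image of $F\cap G'$ has
dimension at least $q-s$, and $u\cdot\bA'$ is positive semidefinite on it.
\qed

\begin{lemma}\label{closed}
Let $m\ge3$ and $\bA\in H_n^m$. If $0\in\Omega_{\hat k}(\bA)$, then
$0\in\Lambda_k(\bA)$.
\end{lemma}

\it Proof. \rm We use induction on $k$. By Lemma \ref{strict}, we may assume
that some nontrivial combination of the $A_j$ has only $p<(m-1)k$ positive
eigenvalues. After a change of basis of $\IR^m$, this combination is $A_m$.
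Let $K=\ker A_m$ and $q=\hat k-p$. Then
$\dim K\ge q\ge\lfloor m/2\rfloor$.

The compression to $K$ of any real combination $T$ of the $A_j$ has at least
$q$ nonnegative eigenvalues. Indeed, otherwise $T$ is negative definite on a
subspace $K'\subseteq K$ of dimension $\dim K-q+1$. A Schur complement shows
that, for small $t>0$, the matrix $A_m+tT$ is negative definite on the sum of
$K'$ and the negative spectral subspace of $A_m$. This sum has dimension
$n-\hat k+1$, contrary to the hypothesis.

Since $2q\ge m-1$, Lemma \ref{one} applies to the compressions of
$A_1,\dots,A_{m-1}$ to $K$. It gives a unit vector $x$ with $x^*\bA x=0$ and
$A_mx=0$. This settles the case $k=1$. If $k>1$, apply Lemma \ref{reduce}
with $s=m-1$. By the induction hypothesis, there is $X'\in\cV_{n,k-1}$ with
range in $G$ and $X'^*\bA X'=0$. Then $X=[x\ X']$ belongs to $\cV_{n,k}$ and
$X^*\bA X=0$.
\qed

\medskip
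The proof of Theorem \ref{main} is complete.

Choosing one vector at a time by Lemmas \ref{one} and \ref{reduce}, with
$s=m$, gives the more elementary inclusion
\begin{equation}\label{greedy}
\Omega_{mk-\lfloor m/2\rfloor}(\bA)\subseteq\Lambda_k(\bA).
\end{equation}
It is stronger than Theorem \ref{main}(a) when $k<2\lfloor m/2\rfloor-1$.
For $m=2$ and $m=3$, however, it only gives the indices $2k-1$ and $3k-1$
in place of $k$ and $2k$.

\section{Totally isotropic subspaces and sharpness}

Call a subspace of $\IC^n$ {\it totally isotropic} for $\bA$ if $x^*A_jy=0$
for all $j$ and all $x,y$ in it. Let $\iota(\bA)$ be the largest dimension of
such a subspace. Let $\nu(\bA)$ be the least number of nonnegative
eigenvalues of $u\cdot\bA$ as $u$ ranges over $\IR^m$. For two matrices,
$\iota(\bA)=\nu(\bA)$ by \cite[Theorem 3.1]{LS}. For three matrices we can
list all the possibilities. The example in the proof is adapted from
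\cite[Example 2.6]{LP}.

\begin{theorem}\label{triples}
Every $\bA\in H_n^3$ satisfies
$$\lfloor\nu(\bA)/2\rfloor\le\iota(\bA)\le\nu(\bA).$$
Conversely, any integers $\nu\ge1$ and $\iota$ with
$\lfloor\nu/2\rfloor\le\iota\le\nu$ arise from some triple.
\end{theorem}

\it Proof. \rm The inequalities follow from Corollary \ref{three}.
For the converse, first let $A_j=\sigma_j\otimes I_p$ for $j=1,2,3$.
For $u\ne0$, the matrix $u\cdot\bA$ has $p$ positive and $p$ negative
eigenvalues, so $\nu(\bA)=p$. Suppose that $X\in\cV_{2p,k}$ satisfies
$X^*\bA X=0$, and let $U$ and $V$ be its upper and lower $p\times k$ blocks.
Then $U^*U=V^*V=I_k/2$ and $U^*V=0$. So $\IC^p$ contains $2k$ nonzero
orthogonal vectors, and $2k\le p$. Hence $\iota(\bA)=\lfloor p/2\rfloor$.

Taking the direct sum of each $A_j$ with $0_q$ increases both $\nu$ and
$\iota$ by $q$. With $p=\nu-q$ and $0\le q\le\nu$, we obtain
$\iota=\lfloor(\nu+q)/2\rfloor$, which takes all the required values.
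\qed

\medskip
For $p=2k-1$, the first example has $0$ in the interior of
$\Omega_{2k-1}(\bA)$ but not in $\Lambda_k(\bA)$. So both parts of
Theorem \ref{main} are sharp for $m=3$. For general $m$, the next result
shows that the coefficient $m-1$ of $k$ is within a factor $4$ of the best
possible one.

\begin{proposition}\label{lower}
Suppose that $\Omega_q(\bA)\subseteq\Lambda_k(\bA)$ for all $n$ and all
$\bA\in H_n^m$. Then $q\ge(m+2)k/4-\sqrt{m-1}$.
\end{proposition}

\it Proof. \rm Let $N$ be the largest integer less than $(m+2)k/4$, and let
$s=\lfloor\sqrt{m-1}\rfloor$. It suffices to rule out $1\le q\le N-s$.
The matrices of nullity $l$ form a submanifold of codimension $l^2$ in
$H_N$, and $(s+1)^2>m-1$. By (II), there is $\bD\in H_N^m$ such that
$u\cdot\bD$ has nullity at most $s$ for every unit vector $u$. Each
$u\cdot(\bD\oplus-\bD)$ then has at least $N-s$ positive eigenvalues. So
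$0\in\Omega_q(\bA)$ for all $\bA$ near $\bD\oplus-\bD$.

On the other hand, the $k$-dimensional subspaces of $\IC^{2N}$ form a
manifold of real dimension $2k(2N-k)<mk^2$, if there are any. Total isotropy
of a given one imposes $mk^2$ independent linear conditions on $\bA$. Hence
$0\notin\Lambda_k(\bA)$ for almost every $\bA\in H_{2N}^m$, a contradiction.
\qed

\section{Scalar compressions and related results}

We now ask which sizes $n$ force $\Lambda_k(\bA)$ to be non-empty. For real
matrices the answer is complete.

\begin{theorem}\label{real}
Let $A_1,\dots,A_m$ be real symmetric $n\times n$ matrices with
$$n\ge(m+1)(k-1)+1.$$
Then there is a real $X\in\cV_{n,k}$ such that every $X^tA_jX$ is a scalar
matrix. For $k\ge2$, the bound on $n$ cannot be lowered, even if complex $X$
are allowed.
\end{theorem}

The real problem was studied by topological methods in \cite{DK}.
For Hermitian matrices we have the following.

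\begin{theorem}\label{complex}
If $\bA\in H_n^m$ and $n>(m+1)k-\sqrt{m+1}$, then $\Lambda_k(\bA)\ne\emptyset$.
\end{theorem}

Both proofs follow the scheme of Zhang \cite{Z} and Liu \cite{Liu}: one
minimizes the traceless parts of the compressions and adds up several second
variations. The next lemma records this scheme. What is new is the choice
of the variations. In Theorem \ref{real}, the matrices of (III) play the role
that the quaternions play for $k=2$ in \cite{Liu}.

Let $\IF$ be $\IR$ or $\IC$, let $n\ge k$, and suppose that $\bA$ has entries
in $\IF$. Let $X$ minimize
$$f(X)=\sum_j\Big\|X^*A_jX-\frac1k\tr(X^*A_jX)I_k\Big\|^2$$
among the matrices in $\cV_{n,k}$ with entries in $\IF$, where the norm is the
Frobenius norm. Subtracting scalars from the $A_j$ does not change $f$. So we
may assume that each $B_j=X^*A_jX$ has trace zero. In this section we put
$C_j=(I_n-XX^*)A_jX$.

\begin{lemma}\label{second}
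We have $\sum_jC_jB_j=0$. Moreover, suppose that $Y\in\IF^{n\times k}$
satisfies $X^*Y=0$ and that every $C_j^*Y+Y^*C_j$ is a scalar matrix. Then
\begin{equation}\label{hessian}
\sum_j\tr(B_jY^*A_jY)\ge\sum_j\tr(B_j^2Y^*Y).
\end{equation}
\end{lemma}

\it Proof. \rm For any $Y$ with $X^*Y=0$, put
$X(t)=(X+tY)(I_k+t^2Y^*Y)^{-1/2}$. Up to terms of order $t^3$, the matrix
$X(t)^*A_jX(t)$ equals
$$B_j+t(C_j^*Y+Y^*C_j)
+t^2\Big(Y^*A_jY-\frac12Y^*YB_j-\frac12B_jY^*Y\Big).$$
The coefficient of $t$ in $f(X(t))$ is
$4\,{\rm Re}\,\tr(Y^*\sum_jC_jB_j)$, and it must vanish. Taking
$Y=\sum_jC_jB_j$ gives the first assertion. If every $C_j^*Y+Y^*C_j$ is
scalar, then the coefficient of $t^2$ is twice the difference of the two
sides of (\ref{hessian}), and it must be nonnegative.
\qed

\medskip
\it Proof of Theorem \ref{real}. \rm Take $\IF=\IR$, and suppose that the
$B_j$ are not all zero. Let $\gamma_1,\dots,\gamma_k$ be as in (III), of size
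$N=2^k$. The real $n\times N$ matrices $Z$ with $X^tZ=0$ form a space of
dimension $(n-k)N\ge m(k-1)N$. For such $Z$, define row vectors
$$\xi_{jp}=e_p^tC_j^tZ\gamma_p\qquad(1\le j\le m,\ 1\le p\le k),$$
and consider the $m(k-1)N$ scalar linear equations
\begin{equation}\label{spin}
\xi_{jp}=\xi_{jk}\qquad(1\le j\le m,\ 1\le p<k).
\end{equation}

These equations are dependent. To see this, let
$G_{jp}=\gamma_p\sum_q(B_j)_{pq}\gamma_q$. Since $B_j$ is symmetric,
$\sum_pG_{jp}=(\tr B_j)I_N=0$. So, by Lemma \ref{second}, every $Z$ satisfies
$$\sum_j\sum_{p<k}(\xi_{jp}-\xi_{jk})G_{jp}=\sum_{j,p}\xi_{jp}G_{jp}
=\sum_qe_q^t\Big(\sum_jB_jC_j^t\Big)Z\gamma_q=0.$$
As $G_{jp}^tG_{jp}=\|B_je_p\|^2I_N$, some $G_{jp}$ is nonzero. Since
$\sum_pG_{jp}=0$, we may take $p<k$. The relation above is therefore
nontrivial, and (\ref{spin}) has a solution $Z\ne0$. For this solution,
$$e_p^tC_j^tZ=\xi_{jk}\gamma_p\qquad\hbox{ for all } j \hbox{ and } p.$$

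For $\psi\in\IR^N$, let $Y_\psi=[Z\gamma_1\psi\ \cdots\ Z\gamma_k\psi]$.
The $(p,q)$ entry of $C_j^tY_\psi+Y_\psi^tC_j$ is
$$\xi_{jk}(\gamma_p\gamma_q+\gamma_q\gamma_p)\psi=2\delta_{pq}\,\xi_{jk}\psi.$$
Hence (\ref{hessian}) holds for $Y_\psi$. Let $\psi$ run through an
orthonormal basis of $\IR^N$. For a real symmetric $T$, the $(p,q)$ entry of
$\sum_\psi Y_\psi^tTY_\psi$ is $\tr(Z^tTZ\gamma_q\gamma_p)$. Since
$\gamma_q\gamma_p$ is skew-symmetric for $p\ne q$, we get
$$\sum_\psi Y_\psi^tTY_\psi=\tr(Z^tTZ)I_k.$$
Apply this with $T=A_j$ and $T=I_n$, and sum (\ref{hessian}) over $\psi$.
The result is $0\ge\|Z\|^2\sum_j\|B_j\|^2$, which is false. Thus all $B_j$
are zero.

For sharpness we use the example in \cite{We}. Let $n=(m+1)(k-1)$, and let
$A_0,\dots,A_m$ be diagonal projections of rank $k-1$ with sum $I_n$.
Suppose that $X\in\cV_{n,k}$ and $X^*A_jX$ is scalar for $j=1,\dots,m$. Then
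so is $X^*A_0X$. All these matrices are singular, hence zero, although their
sum is $I_k$. This is impossible.
\qed

\medskip
\it Proof of Theorem \ref{complex}. \rm Take $\IF=\IC$, put $d=m+1$, and
suppose that the $B_j$ are not all zero. Let $k-r$ be the dimension of their
common kernel, and let the columns of $J\in\cV_{k,r}$ span its orthogonal
complement. Consider the pairs $(Z,a)\in\IC^{n\times r}\times\IR^m$ with
$X^*Z=0$ and $\sum_ja_jB_j=0$. The $B_j$ lie in a real space of dimension
$r^2-1$. So these pairs form a real space of dimension at least
$$2r(n-k)+\max\{0,d-r^2\}.$$

By Lemma \ref{second}, the $k\times r$ matrices $R_j=C_j^*Z-a_jJ$ satisfy
$\sum_jB_jR_j=0$. The tuples $(R_1,\dots,R_m)$ with this property form a
space of real dimension $2r(mk-r)$. Now
$$r+\frac{\max\{0,d-r^2\}}{2r}\ge\sqrt d>dk-n,$$
where the first inequality is clear for $r\ge\sqrt d$ and follows from
$r^2+d\ge2r\sqrt d$ otherwise. Thus the first dimension exceeds the second.
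So some nonzero pair $(Z,a)$ satisfies $C_j^*Z=a_jJ$ for all $j$, and
necessarily $Z\ne0$.

For $H\in H_r$, let $Y_H=iZHJ^*$. Then $C_j^*Y_H=ia_jJHJ^*$ is
skew-Hermitian, so (\ref{hessian}) holds for $Y_H$. Let $H$ run through an
orthonormal basis of $H_r$. Since $\sum_HHSH=(\tr S)I_r$ for every
$r\times r$ matrix $S$, we have
$$\sum_HY_H^*TY_H=\tr(Z^*TZ)JJ^*\qquad(T\in H_n).$$
As $B_jJJ^*=B_j$, summing (\ref{hessian}) over $H$ again gives the
contradiction $0\ge\|Z\|^2\sum_j\|B_j\|^2$.
\qed

\medskip
Two questions are not settled here. First, the least $q$ such that
$\Omega_q(\bA)\subseteq\Lambda_k(\bA)$ for all $m$-tuples is $k$ for $m=2$
and $2k$ for $m=3$. For $m\ge4$ we have only the upper bounds of
Theorem \ref{main} and (\ref{greedy}), and the lower bounds given by $2k$
and Proposition \ref{lower}. Second, we have not proved (\ref{weaver}) for
complex Hermitian matrices when $m\ge3$ and $k\ge3$. There the bound of
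Theorem \ref{complex} exceeds the conjectured one by less than $m$,
independently of $k$.

\end{document}
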